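# Parameter-free relations between the relaxation rates of two nonequivalent nuclear spins 1/2 in a liquid at arbitrary correlation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baroncha, Perepukhov and Fine recently showed that a ratio of four nuclear magnetic resonance (NMR) relaxation rates of a dipolar-coupled spin pair equals 2.8, whatever local fields act on the spins. That value requires extreme narrowing: for slower motion, the ratio of a ¹H–¹³C pair ranges from 2.8 to 5.5. Here we remove this restriction. We construct a ratio of six rates that lies between 0.938 and 1 for ¹H–¹³C, and between 0.990 and 1 for ¹H–¹⁵N. These bounds hold for any magnetic field, any local fields and any distribution of correlation times. The ratio belongs to a family whose weights and windows of allowed values we obtain in closed form. For ¹H–¹³C, the window narrows to ±1.9% with two more rates, and to ±0.02% when the original four rates are measured at 300 and 500 MHz. We prove that no linear or nonlinear prediction from the same spectral densities has a smaller worst-case error. We also give all single-field constraints on the combinations of rates that are independent of the local fields. They yield exact identities for motions with one or two correlation times of any length.

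## I. Introduction

The dipolar relaxation theory of Bloembergen, Purcell and Pound [1] and of Solomon [2] underlies most uses of NMR relaxation in liquids. Testing it without adjustable parameters meets two obstacles. The intra-pair magnetic dipolar interaction (IPMDI) competes with other mechanisms of unknown strength, and the molecular motion that modulates it is also unknown.

Baroncha, Perepukhov and Fine [3] dealt with the first obstacle through the relation

$$
R\equiv\frac{\mu_1+\mu_2-\mu_{12}}{\sigma_{12}}=2.8 . \tag{1}
$$

Here $\mu_1$ and $\mu_2$ are the longitudinal rates, $\mu_{12}$ is the rate of two-spin order, and $\sigma_{12}$ is the cross-relaxation rate. Local fields cancel in $R$. Related combinations had been examined by Mäler and Kowalewski [4]. The second obstacle was avoided by assuming that all motion is fast compared with the Larmor precession. This excludes large molecules and viscous solvents. It also makes a violation of Eq. (1) ambiguous, since it may signal either slow motion or a nondipolar coupling.

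In this work, we treat both obstacles together. We obtain ratios confined to narrow, exactly known windows for every overdamped motion, and we prove that these windows are optimal. We also show that no exact single-field equality holds for all such motions, so a window of finite width is unavoidable.

The closest earlier work is spectral density mapping. Peng and Wagner [5] extracted five values of the spectral density from six rates, and Hansen *et al.* [6] combined rates to cancel chemical exchange. Reduced mapping [7] approximates the spectral density near the proton frequency by a constant or by an inverse square. Kadeřávek *et al.* [8] used several fields to reduce the errors that such approximations cause for ¹³C. Smith *et al.* [9] studied numerically the regions of rates allowed by arbitrary distributions of correlation times. To our knowledge, these works contain neither closed-form sharp windows nor a proof of optimality.

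Our mathematical tools are classical. Values of a Stieltjes function obey positivity conditions [10] and are known to fill a very thin cone [11]. The Blaschke product used below also controls the error of rational interpolants of such functions [12]. The contribution of this article is the resulting set of relations between NMR rates. It is entirely theoretical.

Section II specifies the system, and Section III separates the dipolar rates from the local fields. Section IV presents the new relations, Section V applies them to published measurements, and Section VI concludes. The longer derivations are in the Appendices.

## II. System of interest

We consider spins $\mathbf S_1$ and $\mathbf S_2$ of a molecule in an isotropic liquid. Their Larmor frequencies are $\Omega_n=\gamma_nB$, with $\Omega_1>0$ and

$$
\eta=\gamma_2/\gamma_1,\qquad 0<|\eta|<1/2 .
$$

Numerical values refer to ¹H–¹³C ($\eta=0.25145$) and ¹H–¹⁵N ($\eta=-0.1014$).

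We make three assumptions:

(i) Relaxation is described by the secular, high-temperature Redfield theory [13]. The static $J$-coupling of the pair is too small to affect the spectral densities.

(ii) IPMDI is the only fluctuating interaction that involves both spins of the pair.

(iii) The molecular motion is overdamped, in the sense of Eq. (9) below.

Assumptions (i) and (ii) also underlie Eq. (1). Assumption (iii) replaces extreme narrowing. The motion may be anisotropic, and the molecule need not be rigid.

## III. Theory

### A. General formulation

The fluctuating Hamiltonian is

$$
\mathcal H=\mathcal H^d+\hbar\,\boldsymbol\alpha_1(t)\cdot\mathbf S_1+\hbar\,\boldsymbol\alpha_2(t)\cdot\mathbf S_2 , \tag{2}
$$

where $\mathcal H^d$ is IPMDI. The local fields $\boldsymbol\alpha_n$ may have any spectra and any correlations with each other and with $\mathcal H^d$. They may also contain operators of other spins.

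Let $k=\gamma_1\gamma_2\hbar/r^3$, where $r$ is the internuclear distance, and let $\chi(t)$ be the angle between the internuclear vectors at times $0$ and $t$. We define

$$
c(t)=\big\langle k(0)k(t)P_2(\cos\chi(t))\big\rangle,\qquad
j(\omega)=\frac1{10}\int_0^\infty c(t)\cos\omega t\,dt , \tag{3}
$$

where $P_2$ is the Legendre polynomial. For fixed $r$, $j=k^2\mathcal J/20$ in the notation of Ref. [3]. We write $j_0=j(0)$, $j_n=j(\Omega_n)$ and $j_\pm=j(\Omega_1\pm\Omega_2)$.

We denote by $\Gamma(P)$ the diagonal element of the relaxation matrix for a product operator $P$. The rates needed are

$$
\begin{aligned}
&\mu_n=\Gamma(S_{nz}), &&\mu_{12}=\Gamma(2S_{1z}S_{2z}), &&\nu_n=\Gamma(S_{nx}),\\
&\tilde\nu_1=\Gamma(2S_{1x}S_{2z}), &&\tilde\nu_2=\Gamma(2S_{1z}S_{2x}), &&\lambda=\Gamma(2S_{1x}S_{2x}),
\end{aligned} \tag{4}
$$

together with $\sigma_{12}$. The rate $\lambda$ is the mean of the zero- and double-quantum rates, which Ref. [3] measures with pseudo-pure Bell states.

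Each $\Gamma(P)$ is an initial decay rate after a preparation that perturbs only $P$. A pulse that also inverts distant protons adds their cross-relaxation to the apparent $\mu_1$, and this contribution must be avoided or subtracted.

### B. Combinations of rates independent of the local fields

For $a,b\in\{x,z\}$, let $D_{ab}=\Gamma(S_{1a})+\Gamma(S_{2b})-\Gamma(2S_{1a}S_{2b})$. Appendix A shows that all local fields cancel in these combinations and in $\sigma_{12}$:

$$
\begin{aligned}
\sigma_{12}&=6j_+-j_-,\\
D_{zz}=\mu_1+\mu_2-\mu_{12}&=2j_-+12j_+,\\
D_{zx}=\mu_1+\nu_2-\tilde\nu_2&=j_-+6j_++6j_1,\\
D_{xz}=\nu_1+\mu_2-\tilde\nu_1&=j_-+6j_++6j_2,\\
D_{xx}=\nu_1+\nu_2-\lambda&=\tfrac12j_-+3j_++3j_1+3j_2+4j_0 .
\end{aligned} \tag{5}
$$

In extreme narrowing all five $j$'s coincide. This gives Eq. (1), as well as $D_{zx}/\sigma_{12}=D_{xz}/\sigma_{12}=2.6$ and $D_{xx}/\sigma_{12}=2.7$. In general,

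$$
j_-=\frac{D_{zz}-2\sigma_{12}}4,\qquad j_+=\frac{D_{zz}+2\sigma_{12}}{24}, \tag{6}
$$

$$
j_1=\frac{2D_{zx}-D_{zz}}{12},\qquad j_2=\frac{2D_{xz}-D_{zz}}{12}, \tag{7}
$$

$$
j_0=\frac{4D_{xx}-2D_{zx}-2D_{xz}+D_{zz}}{16}. \tag{8}
$$

This is the mapping of Ref. [5] in a form that needs no model for the local fields.

There are no further independent quantities of this kind. A function of the rates that is unaffected by the local fields can be evaluated at $\boldsymbol\alpha_n=0$, where every rate is a linear combination of the five $j$'s.

### C. Spectral density of overdamped motion

We call the motion overdamped if

$$
j(\omega)=\int_{[0,\infty)}\frac{dG(\tau)}{1+\omega^2\tau^2} \tag{9}
$$

for some finite, nonzero, positive measure $G$. Weight at $\tau=0$ represents motions too fast to be resolved, such as librations.

Equation (9) holds for every Markov dynamics that obeys detailed balance and has finite $j(0)$ [14]. Indeed, the addition theorem makes $c(t)$ a sum of five autocorrelation functions $\langle f,e^{tL}f\rangle$, where the generator $L$ is self-adjoint and nonpositive. By the spectral theorem, $c(t)$ is then a positive mixture of decaying exponentials.

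The class includes anisotropic rotational diffusion, conformational jumps and the Lipari–Szabo spectral density [15]. Below, "all motions" means all functions (9), and optimality refers to this class.

## IV. Dimensionless ratios beyond extreme narrowing

### A. Range of the ratio $R$

Equations (5) give $R=2(6+q)/(6-q)$ with $q=j_-/j_+$. According to Eq. (9), $j$ does not increase with $\omega$, while $\omega^2j$ does not decrease. Hence $q$ lies between $1$ and $(1+\eta)^2/(1-\eta)^2$, and a single Lorentzian sweeps this interval as $\tau$ grows. The resulting ranges are

$$
2.8\le R\le5.49\quad({}^1\mathrm H\text{–}{}^{13}\mathrm C),\qquad
2.499\le R\le2.8\quad({}^1\mathrm H\text{–}{}^{15}\mathrm N). \tag{10}
$$

### B. A ratio valid at all correlation times

Let $\zeta=\eta(3-\eta^2)/2$, and define

$$
U=\frac{(7-5\zeta)\,D_{zz}-2(5-7\zeta)\,\sigma_{12}}{4\,(2D_{zx}-D_{zz})}. \tag{11}
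$$

Besides the four rates of Eq. (1), $U$ requires only the in-phase and antiphase transverse rates of spin 2. **For all motions, all local fields and all $B$,**

$$
\boxed{\ \left(1-\eta^2/2\right)^2\le U\le1 .\ } \tag{12}
$$

The lower bound is 0.938 for ¹H–¹³C and 0.990 for ¹H–¹⁵N.

To derive Eq. (12), we use Eqs. (6) and (7) to write

$$
U=\frac{a_-j_-+a_+j_+}{j_1},\qquad
a_\pm=\frac{1\pm\zeta}2=\frac{(1\pm\eta)^2(2\mp\eta)}4 . \tag{13}
$$

These weights satisfy $a_-+a_+=1$ and $a_-(1+\eta)^2+a_+(1-\eta)^2=(1-\eta^2)^2$. For a single Lorentzian with $y=\Omega_1\tau$, they therefore give

$$
1-U=\frac{\eta^2(4-\eta^2)\,y^2}{1+2(1+\eta^2)y^2+(1-\eta^2)^2y^4}. \tag{14}
$$

Since $1+(1-\eta^2)^2y^4\ge2(1-\eta^2)y^2$, the denominator is at least $4y^2$. Thus $0\le1-U\le\eta^2-\eta^4/4$. For general $G$, $1-U$ is the average of Eq. (14) with the positive normalized weight $dG/[(1+y^2)j_1]$. This proves Eq. (12).

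Both bounds are attained, at $y=0$ and at $y^2=1/(1-\eta^2)$. The ratio returns to 1 for very slow motion. It is therefore exact for both limiting forms used in reduced mapping [7], and Eq. (12) bounds the deviation for everything in between.

### C. Optimal ratios

Suppose that $j$ is known at distinct positive frequencies $\omega_1,\dots,\omega_n$, and that we wish to predict it at another frequency $\omega_*>0$. Define

$$
\beta_*=\prod_{i=1}^n\frac{\omega_i-\omega_*}{\omega_i+\omega_*},\qquad
\epsilon=\frac{2\beta_*}{1+\beta_*^2}, \tag{15}
$$

$$
c_i=\epsilon\,\frac{2\omega_i^2}{\omega_i^2-\omega_*^2}\prod_{l\ne i}\frac{\omega_l+\omega_i}{\omega_l-\omega_i}. \tag{16}
$$

Appendix B proves two statements.

(i) *Universality.* For all motions,

$$
\left|\frac{\sum_i c_i\,j(\omega_i)}{j(\omega_*)}-1\right|\le|\epsilon| . \tag{17}
$$

(ii) *Optimality.* Every function $f$ of the values $j(0),j(\omega_1),\dots,j(\omega_n)$, linear or not, satisfies

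$$
\sup_{\text{all motions}}\left|\frac{f}{j(\omega_*)}-1\right|\ge|\epsilon| . \tag{18}
$$

Through Eqs. (6) and (7), Eq. (17) is a parameter-free test on the measured rates. The four rates of Eq. (1) correspond to $n=1$. The case $n=2$ gives $U$ divided by the midpoint of its window.

Adding $j_2$ gives the best possible prediction of $j_1$ from the other local-field-independent quantities at one field. For it,

$$
|\beta_*|=\frac{\eta^2}{4-\eta^2}\,\frac{1-|\eta|}{1+|\eta|}. \tag{19}
$$

For ¹H–¹³C, this test reads

$$
\frac{0.3917\,j_-+0.6353\,j_+-0.00784\,j_2}{j_1}=1\pm0.0192 . \tag{20}
$$

By Eq. (18), knowledge of $j_0$ cannot narrow this worst-case window.

**Table I.** Optimal half-widths $|\epsilon|$, valid for all motions. The ratio of the two fields is $\kappa$.

| Rates measured | Prediction | ¹H–¹³C | ¹H–¹⁵N |
|---|---|---|---|
| Four rates of Eq. (1) | $j_+$ from $j_-$ | 47% | 20% |
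| Also $\nu_2,\tilde\nu_2$ | $j_1$ from $j_\pm$ | 3.2% | 0.52% |
| Also $\nu_1,\tilde\nu_1$ | $j_1$ from $j_\pm,j_2$ | 1.9% | 0.42% |
| Four rates, $\kappa=6/5$ | Section IV D | 0.75% | 0.02% |
| Four rates, $\kappa=5/3$ | Section IV D | 0.02% | 0.77% |
| Four rates, $\kappa=2$ | Section IV D | 1.5% | 1.6% |

### D. Two magnetic fields

Transverse rates can be avoided by measuring the four rates of Eq. (1) at fields $B$ and $\kappa B$, with $\kappa>1$. We assume that the field does not alter the motion. The local fields may depend on it arbitrarily.

We predict $j$ at $\omega_*=(1+|\eta|)\gamma_1B$ from the other three accessible frequencies. Equation (15) gives

$$
|\beta_*|=|\eta|\,\frac{|\kappa-\kappa_0|}{\kappa+\kappa_0}\,\frac{\kappa-1}{\kappa+1},\qquad
\kappa_0=\frac{1+|\eta|}{1-|\eta|}. \tag{21}
$$

At $\kappa=\kappa_0$ two frequencies coincide, a device familiar from multi-field mapping [8]. The test then becomes an equality, which for $\eta>0$ is

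$$
\frac{(D_{zz}+2\sigma_{12})_B}{(D_{zz}-2\sigma_{12})_{\kappa_0B}}=6 . \tag{22}
$$

Equations (16) and (21) remove the need for such matching: they give the optimal weights and the exact window for any other pair of spectrometers. Table I includes proton frequencies of 500 and 600 MHz ($\kappa=6/5$) and of 300 and 500 MHz ($\kappa=5/3$).

### E. Complete set of single-field constraints

Let $x_0=0$, and let $x_1,\dots,x_4$ be the squares of $\Omega_1$, $\Omega_2$ and $\Omega_1\pm\Omega_2$. We form five linear combinations of the rates,

$$
m_p=\sum_{i=0}^4\frac{(-x_i)^{4-p}\,j(\sqrt{x_i})}{\prod_{l\ne i}(x_i-x_l)},\qquad p=0,\dots,4, \tag{23}
$$

with the convention $0^0=1$. Appendix C shows that five numbers $j_0,j_1,j_2,j_\pm$ arise from a function (9), or from a limit of such functions, if and only if the matrices

$$
M=\begin{pmatrix}m_0&m_1&m_2\\m_1&m_2&m_3\\m_2&m_3&m_4\end{pmatrix},\qquad
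M'=\begin{pmatrix}m_1&m_2\\m_2&m_3\end{pmatrix} \tag{24}
$$

are positive semidefinite. Together with Section III B, this settles all single-field constraints on quantities independent of the local fields. The same Appendix establishes three further facts.

(i) *General motion.* The allowed set has interior points. No nontrivial exact equality between the five $j$'s therefore holds for all motions.

(ii) *Two correlation times.* The equality $\det M=0$ holds if and only if $G$ contains at most two correlation times. This is a fit-free test of the Lipari–Szabo form.

(iii) *One correlation time.* For all motions,

$$
\frac{1/j_++1/j_-+2/j_0}{2/j_1+2/j_2}\le1, \tag{25}
$$

with equality if and only if $G$ contains a single correlation time.

For a rigid, isotropically tumbling molecule, the ratio (25) is thus exactly 1. It is independent of the correlation time, the field, the distance, the gyromagnetic ratios and the local fields. The Bell-state rates of Ref. [3] enter tests (ii) and (iii) through $j_0$.

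## V. Analysis of published experimental results

### A. Tests with existing data

The rates of Ref. [4], reproduced in Table IV of Ref. [3], were measured at 4.7 and 9.4 T. For ¹H–¹³C and $\kappa=2$, Eq. (17) becomes

$$
\frac{0.0928\,j_-(B)+1.1867\,j_-(2B)-0.2945\,j_+(2B)}{j_+(B)}=1\pm0.015 , \tag{26}
$$

where the argument now indicates the field. Table II evaluates the left-hand side, treating the quoted errors as independent.

**Table II.** The ratio (26) obtained from published rates.

| Molecule | Mixing time | Ratio |
|---|---|---|
| Methyl formate | 15 s | $1.25\pm0.29$ |
| Methyl formate | 30 s | $1.33\pm0.29$ |
| Chloroform | 1 s | $1.10\pm0.21$ |
| Chloroform | 3 s | $1.07\pm0.22$ |

All four values agree with the window to about one standard error. This is only a consistency check: the errors far exceed the window, and these molecules tumble rapidly.

Reference [3] also lists $R=2.0\pm0.8$ for chloroform in cryptophane-D, and notes that slow reorientation could cause a deviation from 2.8. By Eq. (10), slow motion can only raise $R$ for this pair. A value confirmed to lie below 2.8 would need another explanation.

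### B. Separating slow motion from scalar relaxation

A fluctuating scalar coupling $\delta J(t)\,\mathbf S_1\cdot\mathbf S_2$, such as that caused by chemical exchange [16], violates assumption (ii). By isotropy it is uncorrelated with IPMDI. It adds a flip-flop rate $W\ge0$ to the apparent $j_-$ and leaves $j_+$ and $j_1$ unchanged.

For ¹H–¹³C, a small $W$ raises $R$, just as slow motion does. Equations (12) and (13) separate the two effects. If $U_{\rm app}$ is the measured value of the ratio (11), then for all motions

$$
\frac{j_1}{a_-}\,(U_{\rm app}-1)\le W\le\frac{j_1}{a_-}\left[U_{\rm app}-(1-\eta^2/2)^2\right]. \tag{27}
$$

For ¹H–¹³C this interval has width $0.20\,j_1$. The corresponding interval obtained from the range of $q$ alone has width $1.8\,j_+$. Since $j_1\le(1+\eta)^2j_+$, Eq. (27) is more than five times narrower.

Experimental errors add to all the windows above and are amplified by the subtractions in Eqs. (6)–(8). In particular, when $\Omega_1\tau\gg1$, $j_1$ is a small difference of large transverse rates. The two-field test avoids this particular subtraction.

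## VI. Summary and conclusions

We have extended the parameter-free test of Ref. [3] from extreme narrowing to arbitrary distributions of correlation times. The six-rate ratio $U$ obeys the sharp bounds (12). Equations (15)–(18) give the optimal test for any set of accessible frequencies, and the matrices (24) contain all single-field constraints on the dipolar spectral densities.

These results hold within Redfield theory for overdamped motion in an isotropic liquid. Their experimental verification for slowly tumbling molecules remains to be done.

## Appendix A: Cancellation of the local fields

Let $P_l$ denote the 15 product operators $S_{1a}$, $S_{2b}$ and $2S_{1a}S_{2b}$. They satisfy $\operatorname{tr}P_lP_m=\delta_{lm}$ and $P_l^2=1/4$, and any two of them commute or anticommute.

In the interaction representation, $\mathcal H(t)=\hbar\sum_lP_lA_l(t)$. The Hermitian operators $A_l$ act on everything outside the pair. At high temperature, the average $\langle\cdots\rangle$ over these degrees of freedom is a normalized trace. The Redfield double commutator then gives the matrix elements

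$$
\Gamma(P,Q)=\sum_{l,m}K_{lm}\operatorname{tr}\big([P,P_l][P_m,Q]\big),\qquad
K_{lm}=\int_0^\infty\overline{\langle A_l(t)A_m(t-t')\rangle}\,dt' , \tag{A1}
$$

where the bar is the secular average over $t$. If other spins are included in a larger relaxation matrix, Eq. (A1) gives its block for the pair.

For $Q=P$, the trace vanishes unless both $P_l$ and $P_m$ anticommute with $P$. In that case it equals $4\operatorname{tr}(PP_lP_mP)=\delta_{lm}$. Hence

$$
\Gamma(P)=\sum_{l:\ P_lP=-PP_l}K_{ll}, \tag{A2}
$$

and no cross-correlation contributes.

Let $u=1$ if $P_l$ anticommutes with $S_{1a}$, and $u=0$ otherwise. Define $v$ in the same way for $S_{2b}$. Then $P_l$ anticommutes with $2S_{1a}S_{2b}$ exactly when $u+v-2uv=1$. The coefficient of $K_{ll}$ in $D_{ab}$ is therefore $2uv$, which vanishes for every single-spin operator. Writing $K^{a'b'}$ for the $K_{ll}$ of $2S_{1a'}S_{2b'}$, we obtain

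$$
D_{ab}=2\sum_{a'\ne a}\ \sum_{b'\ne b}K^{a'b'} . \tag{A3}
$$

For $\sigma_{12}=\Gamma(S_{1z},S_{2z})$, the two commutators in Eq. (A1) must be proportional to the same product operator. That operator is transverse on both spins, so $P_l$ and $P_m$ are bilinear. Thus $\sigma_{12}$ has its purely dipolar value $6j_+-j_-$ [2].

It remains to evaluate $K^{ab}$. In the double-rotating frame [2,3],

$$
\begin{aligned}
\mathcal H^d/\hbar=F_0S_{1z}S_{2z}+\Big[&-\tfrac14F_0e^{i(\Omega_1-\Omega_2)t}S_{1+}S_{2-}+F_2e^{i(\Omega_1+\Omega_2)t}S_{1+}S_{2+}\\
&+F_1\big(e^{i\Omega_1t}S_{1+}S_{2z}+e^{i\Omega_2t}S_{1z}S_{2+}\big)+\text{h.c.}\Big].
\end{aligned} \tag{A4}
$$

Here $F_0=k(1-3\cos^2\theta)$, $F_1=-\frac32k\sin\theta\cos\theta\,e^{i\varphi}$ and $F_2=-\frac34k\sin^2\theta\,e^{2i\varphi}$, where $\theta,\varphi$ are the angles of the internuclear vector. By isotropy, the only nonzero correlators are $\langle F_m(0)F_m^*(t)\rangle$. They equal $\frac45c(t)$ for $m=0$ and $\frac3{10}c(t)$ for $m=1,2$.

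The coefficients of three representative operators are:

- $F_0/2$ for $2S_{1z}S_{2z}$;
- $\operatorname{Re}(F_1e^{i\Omega_1t})$ for $2S_{1x}S_{2z}$;
- $-\frac14F_0\cos[(\Omega_1-\Omega_2)t]+\operatorname{Re}(F_2e^{i(\Omega_1+\Omega_2)t})$ for $2S_{1x}S_{2x}$.

The others follow by shifting phases or exchanging the spins. With $\perp$ standing for $x$ or $y$, Eq. (3) gives

$$
K^{zz}=2j_0,\quad K^{\perp z}=\tfrac32j_1,\quad K^{z\perp}=\tfrac32j_2,\quad K^{\perp\perp}=\tfrac14j_-+\tfrac32j_+ . \tag{A5}
$$

Substitution into Eq. (A3) yields Eqs. (5).

In practice, $\nu_2$ and $\tilde\nu_2$ can be measured under a spin lock on spin 2. The cancellation in $D_{zx}$ survives if $\mu_1$ is recorded under the same lock. The lock leaves all three monitored operators invariant and transforms single-spin terms into single-spin terms. It shifts the frequencies entering $D_{zx}$ only by the nutation frequency, which is negligible compared with $\Omega_1$.

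## Appendix B: Universality and optimality of the weights

### 1. Proof of Eq. (17)

Let $\beta(\omega)=\prod_i(\omega_i-\omega)/(\omega_i+\omega)$, so that $\beta(-\omega)=1/\beta(\omega)$. The function $\frac12(\beta+1/\beta)$ is even in $\omega$. It is therefore a rational function $T(s)$ of $s=-\omega^2$, known as a Chebyshev–Markov function [17]. It has three properties:

(a) For $s\ge0$, $\omega$ is imaginary and $|\beta|=1$. Hence $|T(s)|\le1$.

(b) $T(-\omega_*^2)=1/\epsilon$.

(c) $T$ is finite at infinity. Its only poles are simple ones at $s=-\omega_i^2$, with residues $2\omega_i^2\prod_{l\ne i}(\omega_l+\omega_i)/(\omega_l-\omega_i)$.

By (b) and (c), the function $[1-\epsilon T(s)]/(s+\omega_*^2)$ is regular at $s=-\omega_*^2$ and vanishes at infinity. Its partial fraction expansion is

$$
\frac{1-\epsilon T(s)}{s+\omega_*^2}=\sum_i\frac{c_i}{s+\omega_i^2}, \tag{B1}
$$

with $c_i$ given by Eq. (16). Multiplying by $s=\tau^{-2}$ gives

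$$
\sum_i\frac{c_i}{1+\omega_i^2\tau^2}-\frac1{1+\omega_*^2\tau^2}=-\frac{\epsilon\,T(\tau^{-2})}{1+\omega_*^2\tau^2}, \tag{B2}
$$

which extends to $\tau=0$ by continuity. Integrating over $dG$ and using (a) proves Eq. (17).

### 2. Proof of Eq. (18)

We construct two spectral densities that agree at $0,\omega_1,\dots,\omega_n$ but differ at $\omega_*$. The construction is that of Foster's reactance theorem [18].

Fix $h>0$. Put $u=\sqrt{\omega^2+h^2}$, $u_0=h$ and $u_i=\sqrt{\omega_i^2+h^2}$, and define

$$
\beta_h(u)=\prod_{i=0}^n\frac{u_i-u}{u_i+u},\qquad
j^{A}=\frac1u\,\frac{1-\beta_h}{1+\beta_h},\qquad
j^{B}=\frac1u\,\frac{1+\beta_h}{1-\beta_h}. \tag{B3}
$$

We first check that $j^A$ and $j^B$ have the form (9). Both are even in $u$, and hence rational in $u^2$. Because $\beta_h=(-1)^{n+1}[1-2\sum_iu_i/u+O(u^{-2})]$, both have finite limits at infinity. These limits are nonnegative, since $|\beta_h|<1$ for $u>0$.

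Poles require $|\beta_h|=1$, which means $u=iv$ with real $v$. There $\beta_h=e^{-2i\phi(v)}$, where $\phi(v)=\sum_{i=0}^n\arctan(v/u_i)$ and $\phi'>0$. Consequently,

$$
j^A=\frac{\tan\phi(v)}v,\qquad j^B=-\frac{\cot\phi(v)}v . \tag{B4}
$$

Near a pole at $v_l>0$, either function behaves as $2/[\phi'(v_l)(u^2+v_l^2)]$. At $v=0$, $j^A$ is regular, while $j^B$ behaves as $1/[\phi'(0)u^2]$. All residues are positive. Each function is thus a nonnegative constant plus a positive combination of the terms $1/(\omega^2+h^2+v_l^2)$, as Eq. (9) requires.

At $\omega=0,\omega_1,\dots,\omega_n$ we have $\beta_h=0$, so $j^A=j^B$ at these frequencies. Any rule $f$ therefore returns the same value for both motions. For at least one of them, its relative error at $\omega_*$ is no smaller than

$$
\left.\frac{|j^A-j^B|}{j^A+j^B}\right|_{\omega_*}=\left.\frac{2|\beta_h|}{1+\beta_h^2}\right|_{\omega_*}. \tag{B5}
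$$

As $h\to0$, the value of $\beta_h$ at $\omega_*$ tends to $-\beta_*$. The right-hand side tends to $|\epsilon|$, which proves Eq. (18).

## Appendix C: Single-field constraints

Write $z=\tau^2$ and $\Pi(z)=\prod_{i=1}^4(1+x_iz)$. Equation (23) is the fourth divided difference of $(-x)^{4-p}j(\sqrt x)$ at the five distinct points $x_i$.

For $z>0$, the function $(-x)^{4-p}/(1+xz)$ differs from $z^{p-4}/(1+xz)$ by a polynomial in $x$ of degree at most three. The fourth divided difference of that polynomial vanishes, and that of $1/(1+xz)$ is $z^4/\Pi(z)$. Including $z=0$ by continuity, we obtain

$$
m_p=\int\frac{z^p}{\Pi(z)}\,dG . \tag{C1}
$$

The linear map from the five $j$'s to the five $m_p$ is invertible, because each $1/(1+x_iz)$ is a polynomial of degree at most four divided by $\Pi(z)$.

*Necessity.* The quadratic forms of $M$ and $M'$ are $\int A^2\,dG/\Pi$ and $\int zC^2\,dG/\Pi$. Here $A$ and $C$ are arbitrary real polynomials of degrees at most two and one. Both forms are nonnegative, and this property survives limits.

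*Sufficiency.* Suppose that $M$ and $M'$ are positive semidefinite, but that $(m_p)$ lies outside the closed convex cone generated by the vectors $(1,z,\dots,z^4)$ with $z\ge0$. A separating hyperplane gives a polynomial $\sum_pb_pz^p$ that is nonnegative for $z\ge0$ and satisfies $\sum_pb_pm_p<0$.

Every real polynomial that is nonnegative for $z\ge0$ can be written as $A_1^2+A_2^2+z(C_1^2+C_2^2)$ with real polynomials [19]. The leading terms cannot cancel, so here $\deg A_i\le2$ and $\deg C_i\le1$. Then $\sum_pb_pm_p$ is a sum of values of the two quadratic forms and cannot be negative. This contradiction proves sufficiency.

*Statements (i) and (ii).* If $G$ has at least three support points, both forms are positive definite. The allowed set is convex and its closure then contains a ball, so it has interior points. Further, $\det M=0$ exactly when a nonzero polynomial of degree at most two vanishes on the support of $G$. This happens exactly when the support has at most two points.

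*Statement (iii).* Let $\Phi(x)=1/j(\sqrt x)$ and $g=z/(1+xz)$. Let $\langle\cdots\rangle_x$ denote the average with the normalized weight $\Phi(x)\,dG/(1+xz)$. For $x>0$, differentiation gives

$$
\Phi''(x)=-2\Phi(x)\left(\langle g^2\rangle_x-\langle g\rangle_x^2\right). \tag{C2}
$$

Thus $\Phi$ is linear if $G$ has one support point, and strictly concave otherwise. It is continuous at $x=0$. Since $(\Omega_1+\Omega_2)^2+(\Omega_1-\Omega_2)^2=2(\Omega_1^2+\Omega_2^2)$, concavity implies

$$
\frac1{j_+}+\frac1{j_-}\le2\Phi(\Omega_1^2+\Omega_2^2)\le2\left[\Phi(\Omega_1^2)+\Phi(\Omega_2^2)-\Phi(0)\right]. \tag{C3}
$$

This is Eq. (25). Both steps are equalities for linear $\Phi$, and the first is strict otherwise.

## References

[1] N. Bloembergen, E. M. Purcell and R. V. Pound, Phys. Rev. **73**, 679 (1948).

[2] I. Solomon, Phys. Rev. **99**, 559 (1955).

[3] G. Baroncha, A. Perepukhov and B. V. Fine, arXiv:2604.27220 (2026).

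[4] L. Mäler and J. Kowalewski, Chem. Phys. Lett. **192**, 595 (1992).

[5] J. W. Peng and G. Wagner, J. Magn. Reson. **98**, 308 (1992).

[6] D. F. Hansen *et al.*, J. Am. Chem. Soc. **129**, 11468 (2007).

[7] N. A. Farrow, O. Zhang, A. Szabo, D. A. Torchia and L. E. Kay, J. Biomol. NMR **6**, 153 (1995).

[8] P. Kadeřávek *et al.*, J. Magn. Reson. **266**, 23 (2016).

[9] A. A. Smith, M. Ernst and B. H. Meier, J. Chem. Phys. **148**, 045104 (2018); A. A. Smith, M. Ernst, B. H. Meier and F. Ferrage, J. Chem. Phys. **151**, 034102 (2019).

[10] M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (American Mathematical Society, 1977).

[11] Y. Grabovsky, arXiv:2101.02775 (2021).

[12] B. Beckermann, J. Bisch and R. Luce, arXiv:2106.05098 (2021), Theorem 2.1.

[13] A. G. Redfield, IBM J. Res. Dev. **1**, 19 (1957).

[14] B. Halle, J. Chem. Phys. **131**, 224507 (2009).

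[15] G. Lipari and A. Szabo, J. Am. Chem. Soc. **104**, 4546 (1982).

[16] I. Solomon and N. Bloembergen, J. Chem. Phys. **25**, 261 (1956).

[17] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995).

[18] R. M. Foster, Bell Syst. Tech. J. **3**, 259 (1924).

[19] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II* (Springer, 1976), Part VI, Problem 45.
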